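\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{itn}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmname{#1}\thmnumber{ #2}\thmnote{ [#3]}}
\newtheoremstyle{rmn}{}{}{}{}{\bfseries}{.}{.5em}{\thmname{#1}\thmnumber{ #2}\thmnote{ [#3]}}
\theoremstyle{itn}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{slemma}{Lemma}[section]
\theoremstyle{rmn}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\mathrm i}
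\newcommand{\sA}{\mathsf A}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}
\newcommand{\bE}{\mathbf E}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Mas}{\operatorname{Mas}}
\newcommand{\theme}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}

\title{\bf Family Kuranishi structures in open Gromov-Witten theory\\
for a Lagrangian submanifold that crosses a symplectic cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Yau constructed a family Kuranishi structure on the moduli space of bordered stable maps to the fibers of the degeneration given by a symplectic cut, assuming that the Lagrangian submanifold does not meet the cut. We remove this assumption, for every genus and every number of boundary components. The construction applies also to normal crossings degenerations with a Lagrangian that runs into the singular locus. Contact orders at boundary nodes become real numbers. Once the angles at interior nodes are recorded, the Kuranishi neighborhoods are topological manifolds, and are locally products over the base. We deduce the constancy of the virtual class relative to the boundary, and a gluing relation. An example shows that the numerical gluing axiom does not extend to this generality.
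\end{abstract}

\section*{0. Introduction and outline.}

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2N$. Let $H\subset X$ be the zero level of a Hamiltonian for a free circle action near $H$, and suppose that it separates $X$ into a positive and a negative side. The symplectic cut along $H$ degenerates $X$ to $Y_1\cup_DY_2$, where $D=H/S^1$. For a Lagrangian submanifold $L$ \emph{disjoint from $H$}, Liu and Yau [L-Y: Theorem 5.1.6] extend the moduli space of bordered stable maps to $(X,L)$ across this degeneration and give it a family Kuranishi structure. Their charts are products of a manifold-with-corners and a branched space $\{\mu_{ij}^{s_{ij}}=\lambda_i\}$. They derive a gluing relation, and they propose a degeneration axiom and a gluing axiom for open Gromov-Witten invariants.

Disjointness is a real restriction. For two great circles on a sphere, no Hamiltonian isotopy achieves it. When $L$ crosses $H$, the boundary of a curve runs into $D$, and curves break along arcs of circle orbits as well as along whole orbits. The goal of this work is to remove the restriction. We prove the following, in all genera and with no monotonicity or rationality assumption.
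\begin{itemize}
\item[(1)] For \emph{every} closed Lagrangian submanifold $L$ and \emph{every} cut, the moduli space of stable maps to $(X,L)$ in a class $\beta\in H_2(X,L;\Z)$ extends to a compact family over an interval $B=[0,t_0]$, with target $Y_1\cup_DY_2$ over $0$. This family has a Kuranishi structure over $B$ (Proposition~\ref{cut} and Theorem~\ref{main}). The same holds for normal crossings degenerations with a Lagrangian family as in Definition~\ref{lag}, such as a real locus.
\item[(2)] The charts are modelled on $P_\sigma\times\R^{n_1}\times\R_{\ge0}^{n_2}$, where $P_\sigma$ is the nonnegative toric space of a possibly irrational cone. They have no branching: each is locally the product of $B$ and a manifold with boundary. For spin $L$, the virtual class relative to the boundary is therefore constant over $B$ (Theorem~\ref{degen}).
\item[(3)] For a cut, the central fiber is, off virtual codimension one, a finite cover of fibered products of spaces of relative maps. Only interior nodes contribute to the degree (Theorem~\ref{glue}). The numerical gluing axiom cannot be extended to Lagrangians that cross the cut (Example~\ref{counter}).
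\end{itemize}
Our charts are stratified topological spaces, and we make no claim about smooth structures. The base is an interval, not a disc, because a loop around $0$ changes $L$ by a fibered Dehn twist along $H$.

For a fixed pair $(X,L)$, Kuranishi structures in all genera are due to [Liu], and global charts to [H-H]. For closed curves, the degeneration of a cut is treated in [L-R], [I-P], [Li], and normal crossings degenerations in [Park], [A-C-G-S], [FT2]. Discs with boundary away from the divisor are treated in [FT1], [D-F], [V-W]. The closest work for a Lagrangian that meets the cut is Woodward's [Wo], which proves compactness and gluing for rigid broken discs, mostly for monotone Lagrangians in dimension four. We know of no earlier Kuranishi structure on the degenerating family when $L$ crosses the cut.

Several ideas are borrowed. Real blow-ups and angles at nodes are as in [B-E-H-W-Z]. Our smoothability condition is a real-exponent form of conditions (C1) and (C2) of [FT2]. We work relative to a finite-dimensional toric base, as [A-W] does in algebraic geometry. The local triviality of that base is a real-exponent form of a case of the theorem of [N-O]. The atlas follows [Pard], except that the rigidifying conditions are put into the Kuranishi map, as in [A-M-S].

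The main point of the proof is the following. On each neck we divide the normal coordinates by an explicit monomial with real exponents. What remains solves an equation on an ordinary nodal surface, with linear boundary conditions and coefficients that are uniformly bounded in $L^p$ for $p$ slightly greater than $2$. The gluing scheme of [MD-S] then handles all types of nodes at once.

\medskip\noindent{\it Convention.}
Dimensions are real and $\ii=\sqrt{-1}$. Operations on $r$-tuples are componentwise; for instance $z^m=(z^{m_1},\dots,z^{m_r})$. Family Kuranishi structures are as in [L-Y: Sec.~5.1], which adapts [F-O]. The letter $C$ denotes constants independent of the gluing parameters.

\medskip\noindent{\bf Outline.}
\begin{itemize}\itemsep0pt
\item[1.] Semistable families and Lagrangian families.
\item[2.] Bordered Riemann surfaces and estimates on their necks.
\item[3.] The moduli space of stable log maps.
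\item[4.] Construction of a family Kuranishi structure.
\item[5.] Degeneration and gluing.
\end{itemize}

\section{Semistable families and Lagrangian families.}

\subsection{The targets and their adapted charts.}

\begin{definition}[semistable family]
A \emph{semistable family} over a disc $\Delta\subset\C$ about $0$ is an almost-complex manifold $(W,J)$ of dimension $2N+2$, with Hermitian line bundles $\LL_1,\dots,\LL_r$, unitary connections on them, a parallel unit trivialization of $\bigotimes_i\LL_i$, and sections $s_i$ of $\LL_i$, such that
\begin{itemize}\itemsep0pt
\item[$\cdot$] each $\nabla s_i$ is complex linear, and at each point the $\nabla s_i$ with $s_i=0$ are linearly independent;
\item[$\cdot$] $\pi=s_1\cdots s_r$ is a proper map to $\Delta$, submersive over $\Delta-\{0\}$.
\end{itemize}
We put $W_t=\pi^{-1}(t)$ and $Y_i=s_i^{-1}(0)$, and we fix $B=[0,t_0]\subset\Delta$.
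\end{definition}

Let $\widetilde W\to W$ be the bundle of tuples $\ell=(\ell_i)$, $\ell_i\in\LL_i$, with $\ell_1\cdots\ell_r=1$. The connections make it almost-complex, and
$$\rho=(s_i/\ell_i)_i:\widetilde W\longrightarrow\C^r$$
is holomorphic. Denote its fibers by $F_\rho$.

For $w\in W$, let $I=\{i:s_i(w)=0\}$ if $\pi(w)=0$, and $I=\{1\}$ otherwise. An \emph{adapted chart} at $w$ consists of local frames $\nu_i$ of $\LL_i$ and a local map $y$ to $\C^{N+1-|I|}$, with these properties:
\begin{itemize}\itemsep0pt
\item[$\cdot$] $\prod_i\nu_i=1$, and $\nu_i=s_i$ for $i\notin I$;
\item[$\cdot$] $x=(s_i/\nu_i)_{i\in I}$ and $y$ form a coordinate system;
\item[$\cdot$] $y$, $\db y$ and all $\nabla^{0,1}\nu_i$ vanish at $w$.
\end{itemize}
Such charts exist at every point. Write $\ell=e^\xi\nu$. Then $\rho_i=x_ie^{-\xi_i}$ for $i\in I$ and $\rho_i=e^{-\xi_i}$ otherwise, so $\rho$ is a submersion. The bundle $\ker d\rho$ descends to a complex bundle $T$ of rank $N$ on $W$.

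A fiber with $\rho_i=1$ for $i\notin I$ has the coordinates
$$\eta=(\xi,y)\in\VV:=\Big\{\xi\in\C^I:\sum\xi_i=0\Big\}\times\C^{N+1-|I|}.$$
The $\VV$-valued one-form $\sA=\big((\nabla^{0,1}\nu_i/\nu_i)_{i\in I},-\db y\big)$ is smooth on the chart of $W$ and vanishes at $w$. Near $w$, the form $d\eta+\sA$ is a complex-linear trivialization of $T$. So if $\tilde u$ is a map from a Riemann surface to $F_\rho$, with projection $u$ to $W$, then
\begin{equation}\label{CR}
\db_J\tilde u=\db\eta+(u^*\sA)^{0,1}.
\end{equation}

The group $G=\{g\in\R_{>0}^r:\prod g_i=1\}$ acts on $\widetilde W$ by scaling $\ell$. Put
$$\widehat W=\Big\{\rho\in\R_{\ge0}^r,\ \prod\rho_i\in B\Big\}\Big/G .$$
This is a compact manifold-with-corners, the real blow-up of $\pi^{-1}(B)$. Its fiber over $t>0$ is $W_t$.

\begin{definition}[Lagrangian family]\label{lag}
A \emph{Lagrangian family} is a compact $(N+1)$-dimensional submanifold-with-corners $\cL\subset\widehat W$, together with a closed two-form $\hat\omega$ on $\widehat W$, such that:
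\begin{itemize}
\item[(L1)] $\hat\omega|_\cL=0$, and for some metric on $W$ we have $\hat\omega(v,Jv)\ge|v|^2$ for all $v\in TW_t$, $t>0$.
\item[(L2)] The projection $\cL\to W$ extends to an immersion $\iota$ of an open $(N+1)$-manifold containing $\cL$, with the following property. Let $\hat w,\hat w'\in\cL$, possibly equal, lie over $w$. In some adapted chart at $w$, the branches of $\iota$ through them are
$$\{x_i\in\R,\ y_j\in\R\}\qquad\text{and}\qquad\{x_i\in e^{\ii\theta_i}\R,\ y_j\in e^{\ii\phi_j}\R\}$$
for constants $\theta_i,\phi_j$. Near $\hat w$ and $\hat w'$, the set $\cL$ is given by these conditions on $y$ together with $\operatorname{Im}\xi=0$ and $\operatorname{Im}\xi=\theta$ respectively.
\end{itemize}
\end{definition}

We write $L_t$ for the fiber of $\cL$ over $t>0$. The preimage of $\cL$ in $F_\rho$ is an embedded totally real submanifold, denoted $L_\rho$.

\begin{example}[real loci]
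Let $W\to\Delta$ be a K\"ahler degeneration whose only singular fiber is a reduced simple normal crossings divisor $\bigcup Y_i$ over $0$. Suppose that an anti-holomorphic, anti-symplectic involution covers complex conjugation and preserves each $Y_i$. Take $\LL_i=\mathcal O(Y_i)$, and let $\cL$ be the closure in $\widehat W$ of the real points over $t>0$. The K\"ahler form gives (L1), and real holomorphic coordinates give (L2).
\end{example}

\subsection{The Lagrangian family of a symplectic cut.}

\begin{proposition}[every Lagrangian and every cut]\label{cut}
Let $X$ and $H$ be as in the introduction, and let $L\subset X$ be any closed Lagrangian submanifold. There are a semistable family with $r=2$ and $W_0=Y_1\cup_DY_2$, a Lagrangian family $\cL$, and a homeomorphism $(\widehat W,\cL)\cong B\times(X,L)$ over $B$ that restricts to a symplectomorphism $(W_t,L_t)\to(X,L)$ for each $t>0$.
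\end{proposition}

\begin{proof}
{\it Step 1: general position.}
The statement is unaffected by a Hamiltonian isotopy of $L$. Hamiltonian vector fields take arbitrary values at any three distinct points. By parametric transversality we may assume that $L$ is transverse to $H$ and that $\Lambda=L\cap H\to D$ is self-transverse. This map is a Lagrangian immersion, since $TL$ contains the characteristic line of $H$ only where $TL\subset TH$.

If $N\ge2$, the immersion has finitely many double points and no triple points. If $N=1$, then $D$ is finite. In both cases $H\to D$ has, near each point, a section from which each branch of $\Lambda$ differs by a constant angle. Patching the flat connections defined by these sections gives a connection form $\Theta$ on $H$ with $\Theta|_\Lambda=0$.

{\it Step 2: a collar.}
Along $\Lambda$, the map $v\mapsto\omega(v,\cdot)|_{TH}$ sends $TL$ injectively, hence onto, the annihilator of $T\Lambda$. So there is a vector field $v$ near $H$, tangent to $L$, with $\omega(v,\cdot)|_{TH}=\Theta$. Its flow gives a collar $H\times(-\varepsilon,\varepsilon)$, with second coordinate $\mathfrak h$, in which $L=\Lambda\times(-\varepsilon,\varepsilon)$.

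The forms $\omega$ and $\omega_D+d(\mathfrak h\Theta)$ agree at points of $H$, and both vanish on $L$. The primitive of their difference obtained by integrating in $\mathfrak h$ also vanishes on $L$, so Moser's vector field is tangent to $L$. Hence we may assume that $\omega=\omega_D+d(\mathfrak h\Theta)$ on the collar. We form the cut in this collar.

{\it Step 3: the family.}
Let $\LL\to D$ have unit circle bundle $H$. Near $D$, identify $Y_2$ with $\{x_1\in\LL\}$ by $\mathfrak h=\frac12|x_1|^2$, and $Y_1$ with $\{x_2\in\LL^*\}$ by $\mathfrak h=-\frac12|x_2|^2$. A compatible $J_D$ and the connection $\Theta$ give almost-complex structures on $\LL$, $\LL^*$ and $\LL\oplus\LL^*$. For small $\varepsilon$, the first two are tame on $|x_i|\le\varepsilon$. Extend them to tame structures on $Y_2$ and $Y_1$.

Let $\Delta$ have radius $\varepsilon^2/16$. Obtain $W$ by gluing the middle piece
$$\{(x_1,x_2)\in\LL\oplus\LL^*:|x_i|<\varepsilon,\ x_1x_2\in\Delta\}$$
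to $\Delta\times(Y_2-\{|x_1|\le\varepsilon/2\})$ by the map $(x_1x_2,x_1)$, and likewise to the corresponding part of $\Delta\times Y_1$. On the middle piece let $(\LL_1,s_1)=(\LL,x_1)$. On the two outer pieces let $\LL_1$ be trivial, with $s_1=1$ and $s_1=\pi$ respectively. Define $(\LL_2,s_2)$ symmetrically, so that $\LL_2=\LL_1^*$. All transition maps are holomorphic. A Hermitian metric on $\LL_1$ therefore determines the required connections.

{\it Step 4: the Lagrangian.}
On the middle piece, a point of $\widehat W$ is $(p,r_1,r_2)\in H\times[0,\varepsilon)^2$, where $x_1=r_1p$ and $x_2=r_2p^{-1}$. Let $\chi_0$ be nonincreasing, equal to $1$ on $[0,\varepsilon/4]$ and to $0$ beyond $\varepsilon/2$. Define $\Pi:\widehat W\to X$ on the middle piece by
$$\Pi(p,r_1,r_2)=(p,\mathfrak h),\qquad \mathfrak h=\tfrac12\big(\chi_0(r_2)r_1^2-\chi_0(r_1)r_2^2\big),$$
and on the outer pieces by projection. Put $\hat\omega=\Pi^*\omega$ and $\cL=\Pi^{-1}(L)$.

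Since $\min(r_1,r_2)<\varepsilon/4$, we have $\partial\mathfrak h/\partial\log r_1\ge\max(r_1,r_2)^2$ along $r_1r_2=t$. This gives (L1), and shows that $\Pi$ is a diffeomorphism on each $W_t$, $t>0$. It is also bijective on the fiber of $\widehat W$ over $0$.

The immersion $\iota$ is obtained by letting $r_1,r_2,t$ range over slightly larger intervals. Condition (L2) is clear away from $D$. At a point of $D$, take for $\nu_1$ a section as in Step 1 that passes through the first branch, and put $\nu_2=\nu_1^{-1}$. This section is parallel along the branches, so we can arrange $\nabla\nu_1=0$ at the point. Any two Lagrangian subspaces of $\C^{N-1}$ are unitarily equivalent to $\R^{N-1}$ and $\prod_je^{\ii\phi_j}\R$. Take for $y$ coordinates on $D$ that have this unitary differential and straighten the branches.
\end{proof}

\section{Bordered Riemann surfaces and estimates on their necks.}

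We use the prestable bordered Riemann surfaces of [Liu]. Fix their \emph{type}: genus $g$, $h$ labelled boundary components, $n$ interior marked points, and $n'$ boundary marked points with a prescribed distribution. There are three kinds of nodes, smoothed by the following necks $N_\mu$, $|\mu|\le1/16$.
\begin{itemize}\itemsep0pt
\item[$\cdot$] Interior: $\{zz'=\mu,\ |z|,|z'|\le1\}$, with $\mu\in\C$.
\item[$\cdot$] Type H: the part with $\arg z\in[0,\pi]$ and $\arg z'\in[-\pi,0]$, with $\mu\ge0$. It has a \emph{positive side} $z,z'\ge0$ and a \emph{negative side} $z,z'\le0$.
\item[$\cdot$] Type E: the part with $|z|\ge|z'|$, with $\mu\ge0$. Its boundary $|z|=|z'|$ is a point if $\mu=0$.
\end{itemize}
Let $N_\mu(\epsilon)$ be the subset $|z|,|z'|\le\epsilon$. The \emph{collars} are the subsets $|z|\ge\frac12$ and $|z'|\ge\frac12$. The deformations of a surface consist of necks and of fixed \emph{trunks} with varying complex structure, which overlap along the collars.

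Give $N_\mu$ the metric induced from $\C^2$. Let $p>2$, $\gamma=1-2/p$, and $\|\zeta\|_{1,p}=\|\zeta\|_\infty+\|d\zeta\|_p$. Functions in $W^{1,p}$ are continuous across nodes. Enlarging the metric conformally decreases the $L^p$ norm of a one-form. So for $\mu\ne0$,
\begin{equation}\label{mono}
\|\alpha\|_{L^p(N_\mu)}\le\|\alpha\|_{L^p(|dz|^2)},
\end{equation}
and the two norms are uniformly equivalent on $|z|\ge|z'|$. Morrey's inequality on dyadic annuli gives
\begin{equation}\label{morrey}
\operatorname{osc}_{N_\mu(\epsilon)}\zeta\le C\epsilon^\gamma\|d\zeta\|_{L^p(N_\mu(\epsilon))}\qquad\text{for }\epsilon\ge2|\mu|^{1/2}.
\end{equation}
Thus sequences bounded in $W^{1,p}$ are equicontinuous, even when $\mu\to0$.

Consider maps $\zeta:N_\mu\to\C^l$ that are real on the boundary of type E and on the positive side, and that lie in a fixed $\prod_je^{\ii\phi_j}\R$ on the negative side.

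\begin{slemma}[uniform estimates]\label{neck}
For each $p>2$ close enough to $2$, there are $C$ and $\epsilon_0>0$, independent of $\mu$, with the following properties.
\begin{itemize}
\item[\rm(a)] If $\zeta\in W^{1,p}$ vanishes near the outer ends, then $\|d\zeta\|_p\le C\|\db\zeta\|_p$. On $N_0$, the operator $\db:W^{1,p}\to L^p$ has a bounded right inverse.
\item[\rm(b)] If $\zeta$ is continuous, is smooth off the node, and satisfies $|\db\zeta|\le\epsilon_0|d\zeta|+|\alpha|$ for a one-form $\alpha\in L^p$, then
$$\|d\zeta\|_{L^p(N_\mu(1/2))}\le C\Big(\|\alpha\|_p+\sup_{\rm collars}|\zeta|\Big).$$
\item[\rm(c)] On an interior neck, the means of $\zeta\in W^{1,p}$ over the two outer ends differ by at most $C\|\db\zeta\|_p$.
\end{itemize}
\end{slemma}

\begin{proof}
(a) We may take $l=1$. Consider an interior neck with $\mu\ne0$ as a subset of $\mathbb P^1$. Split $\db\zeta=\alpha_1+\alpha_2$ along $|z|=|z'|$. Let $\zeta_1$ be the Cauchy transform of $\alpha_1$ in the $z$-plane, and $\zeta_2$ that of $\alpha_2$ in the $z'$-plane. Then $\zeta-\zeta_1-\zeta_2$ is holomorphic on $\mathbb P^1$, hence constant. The Calder\'on-Zygmund inequality and \eqref{mono} give the estimate. For $\mu=0$, use on each disc the Cauchy transform minus its value at $0$. Type E, and type H with $e^{\ii\phi}\R=\R$, reduce to the interior case by reflection.

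In the remaining case use the strip coordinate $\log z$. On $\R\times[0,\pi]$ with transverse boundary lines, $\db:W^{1,p}\to L^p$ is invertible [Fl]. By interpolation, its inverse is bounded uniformly for $2\le p\le3$. Our norm on one-forms is the strip norm with weight $\varpi=(|z|^2+|z'|^2)^{-\gamma/2}$, and $|d\log\varpi|\le\gamma$. Conjugation by $\varpi$ thus changes $\db$ by an operator of norm $O(\gamma)$, which is absorbed for small $\gamma$. When $\mu=0$ we have $\zeta(0)=0$, so $\varpi\zeta\in L^p$ by Hardy's inequality, and the same argument proves both assertions.

(b) For $\mu\ne0$, multiply $\zeta$ by a radial cutoff that is $1$ off the collars. Apply (a) and absorb the term with $\epsilon_0$. For $\mu=0$, regard the restriction of $\zeta$ to one branch as a smooth function on $N_{\mu'}$, $\mu'>0$, through the coordinate $z$. (For type E use an interior neck here.) The hypothesis is conformally invariant, so by \eqref{mono} we get a bound independent of $\mu'$. Let $\mu'\to0$.

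(c) By Stokes' theorem the difference is a constant multiple of $\int\db\zeta\wedge dz/z$. The form $dz/z=-dz'/z'$ is bounded in $L^{p/(p-1)}(N_\mu)$.
\end{proof}

\section{The moduli space of stable log maps.}

\subsection{Log maps.}

The graph of a surface $\Sigma$ has a vertex $v$ for each irreducible component, and an edge $q$ for each node that is interior or of type H. Let $\Sigma_v^\circ$ be the component with these nodes removed. We orient each edge from $v$ to $v'$, with the coordinate $z$ on the branch of $v$ and $z'$ on that of $v'$.

\begin{definition}[smoothable tuple]
Suppose that each edge of a graph carries a vector $m_q\in\R^r$ with sum zero. A tuple $(|\mu_q|,\rho_v,|a_q|)$, with entries in $\R_{\ge0}$, $\R_{\ge0}^r$ and $G$ respectively, is \emph{smoothable} if it is a limit of tuples with positive entries that satisfy
\begin{equation}\label{rel}
\rho_v\,|\mu_q|^{m_q}=|a_q|\,\rho_{v'},\qquad \prod_i\rho_{v,i}\ \text{ is independent of }v.
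\end{equation}
\end{definition}

\begin{definition}[log map]\label{logmap}
A \emph{log map} $f$ over $t\in B$ consists of a prestable $\Sigma$, a continuous map $u:\Sigma\to W_t$, and data subject to the following conditions.
\begin{itemize}
\item[(1)] For each $v$ there is given a $G$-orbit of smooth lifts $u_v=(u,\ell_v):\Sigma_v^\circ\to F_{\rho_v}$, $\rho_v\in\R^r_{\ge0}$. They send the boundary, including the nodes of type E, to $L_{\rho_v}$.
\item[(2)] For each edge $q$ there is a \emph{contact order} $m_q\in\R^r$, integral if $q$ is interior, such that all components of $z^{-m_q}\ell_v$ and $z'^{\,m_q}\ell_{v'}$ have nonzero limits at $q$. Let $a_q\in(\C^\times)^r$ be the second limit divided by the first. The node is \emph{distinguished} if $m_q\ne0$. All other nodes, including those of type E, are \emph{ordinary}.
\item[(3)] Each distinguished interior node is given an \emph{angle} $\varsigma_q\in S^1$ with $a_q=|a_q|\varsigma_q^{m_q}$. Under a change of coordinates it transforms as the phase of $zz'$. At every other edge, $a_q=|a_q|$.
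\item[(4)] The tuple $(0,\rho_v,|a_q|)$ is smoothable.
\end{itemize}
It is a \emph{stable log map} if the $u_v$ are $J$-holomorphic and $u$ is a stable map.
\end{definition}

A change of lifts or of coordinates rescales the approximating tuples in (4), so the conditions do not depend on these choices. For $t>0$ we have $\ell_v=s/\rho_v$, and a stable log map is just a stable map to $(W_t,L_t)$.

Put $I_v=\{i:\rho_{v,i}=0\}$ if $t=0$, and $I_v=\{1\}$ if $t>0$. A lift is \emph{normalized} if $\rho_{v,i}=1$ for $i\notin I_v$.

Replace each distinguished node of $\Sigma$ by a circle or an arc, glued by $\arg z+\arg z'=\arg\varsigma_q$ or $0$ respectively. By (2) and (3), the lifts define a continuous map $\hat u$ from the resulting surface to $(\widehat W,\cL)$. Fix $\beta\in H_2(\widehat W,\cL;\Z)$. We denote by
$$\M\longrightarrow B$$
the set of isomorphism classes of stable log maps of the fixed type with $[\hat u]=\beta$, and by $\M_t$ its fibers.

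To compare nearby maps we must also allow necks that contain no node.

\begin{lemma}[redundant necks]\label{redundant}
Cut a surface into trunks and necks $N_{\mu_q}$, with a neck at every node and possibly further necks with $\mu_q\ne0$. Take the trunks as vertices, and assign to the further edges any $m_q$ with sum zero, integral on interior necks.
\begin{itemize}
\item[\rm(a)] Given data satisfying {\rm(1)--(3)}, choose a lift on each trunk. Across a further neck the lifts are related by $\ell_{v'}=g_q\ell_v$ with $g_q\in G$; put $a_q=g_q\mu_q^{m_q}$. Then {\rm(4)} holds if and only if $(|\mu_q|,\rho_v,|a_q|)$ is smoothable.
\item[\rm(b)] For any smoothable tuple, the elements $g_q=|a_q||\mu_q|^{-m_q}$, $\mu_q\ne0$, satisfy $\rho_v=g_q\rho_{v'}$. Their product along any cycle of such edges is $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Along an approximating sequence, $\rho_v/\rho_{v'}\to g_q$ whenever $\mu_q\ne0$. This proves (b).

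For (a), we may take the lifts on the trunks of each component to be restrictions of a single lift, so that $g_q=1$. An approximating sequence for the coarse graph gives one for the fine graph: repeat $\rho_v$, and keep the nonzero $|\mu_q|$ fixed. Conversely, in an approximating sequence for the fine graph, the ratios of the $\rho_v$ within a component tend to $1$. We may replace them all by one of them without changing the limit.
\end{proof}

\subsection{Topology, Hausdorffness, and compactness.}

Let $f$ be a log map. Add marked points to stabilize its domain, and take the universal deformation. We say that $f_k\to f$ if the domains of $f_k$ can be identified with fibers tending to the central one, in such a way that
\begin{itemize}\itemsep0pt
\item[(C1)] $u_k\to u$ uniformly, in the sense that the graphs converge;
\item[(C2)] on each $\Sigma_v^\circ$, suitable lifts converge to $u_v$ in $C^\infty_{\rm loc}$;
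\item[(C3)] at each distinguished interior node $q$ of $f$, the number $\mu_q/|\mu_q|$, or the angle of $f_k$ if $\mu_q=0$, tends to $\varsigma_q$.
\end{itemize}
The corresponding nearness conditions define the topology. It is second countable, since countably many deformation families suffice and the conditions are of compact-open type.

Suppose that (C1) holds and that the $u_k$ are $J$-holomorphic on the necks. Shrink the neck at $q$ so that it is mapped close to $w=u(q)$. Each boundary arc or circle of the neck is mapped by $\hat u_k$ to a connected set in $\cL$. It therefore stays near one of the finitely many points over $w$. These points are independent of $k$ along a subsequence, and for all large $k$ if (C2) holds.

Use an adapted chart at $w$, taken from (L2) if $q$ is a boundary node. Since $J$ is standard at $w$, Lemma~\ref{neck}(b) applies to $(x,y)\circ u_k$ with $\alpha=0$. After shrinking the neck once more,
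\begin{equation}\label{Lp}
\|du_k\|_{L^p(N_{\mu_q})}\le C .
\end{equation}

\begin{lemma}[convergence on necks]\label{conv}
Let $f_k$ be log maps, $J$-holomorphic on the necks, that satisfy {\rm(C1)} and {\rm(C2)} for some maps $u$, $u_v$. Normalize the lifts using the sets $I_v$ of the limit. Then there is a fixed $m_q$ such that, for large $k$, the lifts of $f_k$ have the form
\begin{equation}\label{form}
\ell_v=z^{m_q}e^\xi\nu,\qquad \ell_{v'}=a_q\,z'^{\,-m_q}e^\xi\nu ,
\end{equation}
with $\xi$ continuous on $N_{\mu_q}$ and real on its boundary. As $k\to\infty$, $a_q$ converges in $(\C^\times)^r$ and $\xi$ converges uniformly. For type E only the first formula occurs, and $m_q=0$.
\end{lemma}

\begin{proof}
Let $2\pi m_q$, or $\pi m_q$ for type H, be the variation of $\arg(\ell_v/\nu)$ along $|z|=1$. It lies in a discrete set and converges, so it is eventually constant. For type E it vanishes, because $\ell_v/\nu>0$ on the boundary. This defines $\xi$ and $a_q$, in agreement with Definition~\ref{logmap} when $\mu_q=0$ and with Lemma~\ref{redundant} when $\mu_q\ne0$.

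By \eqref{CR} and \eqref{Lp}, $\db\xi$ is bounded in $L^p$, and Lemma~\ref{neck}(b) gives $\xi\in W^{1,p}$. By (C2), $\xi$ converges on the $z$-collar and $d\xi$ converges on the $z'$-collar. Lemma~\ref{neck}(c), after reflection for type H, now bounds $\xi$ on both collars. So $a_q^{\pm1}$ is bounded, and $\xi$ is bounded in $W^{1,p}$ by Lemma~\ref{neck}(b). By \eqref{morrey}, every subsequence has a uniformly convergent subsequence. Its limit satisfies \eqref{form} for the limiting lifts, and is determined by this.
\end{proof}

In particular $\hat u_k\to\hat u$ uniformly if $f_k\to f$. So $[\hat u]$ is locally constant, and so are the classes of the boundary components.

\begin{theorem}[Hausdorffness and compactness]\label{compact}
The space $\M$ is compact and Hausdorff.
\end{theorem}

We use Gromov compactness in the following form ([I-S: Sec.~5]; see [Liu] for marked points and labels). Consider a totally real immersion with clean self-intersections. Take a sequence of stable maps with boundary on it, of fixed type and bounded area, whose images and boundary lifts stay in compact sets. Then a subsequence converges to a stable map, uniformly, and in $C^\infty$ away from the nodes. The two sides of a node of type H may lie on different branches.

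\begin{proof}
Let $f_k$ be a sequence in $\M$. The inequality in (L1) extends by continuity to every $F_\rho$, with the norm measured after projection to $W$. So the area of $u_k$ is bounded in terms of $\int\hat u_k^*\hat\omega=\hat\omega(\beta)$. By (L2) we may pass to a subsequence on which $u_k$ converges to a stable map $u:\Sigma\to W$ and \eqref{Lp} holds. It remains to control the lifts.

{\it The boundary length is bounded.}
In the cylindrical metric, \eqref{Lp} bounds the $L^p$ norm of $du_k$ on a unit segment of a neck by $C(|z|+|z'|)^\gamma$. Elliptic regularity gives the same bound pointwise. This bound is summable along the neck.

{\it The contact orders of $f_k$ are bounded.}
Fix $i$, and let $\Theta_i$ be the connection form of the circle bundle of $\LL_i$, pulled back to $\widehat W$. On a component of the domain of $f_k$, put $\varphi=\log|\ell_i|$. Since $\ell_i$ is holomorphic, $*d\varphi=\hat u_k^*\Theta_i$. The form $d\Theta_i$ comes from $W$, and $\cL\to W$ is an immersion. The bounds on area and length therefore give
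\begin{equation}\label{mass}
\int|d{*d\varphi}|+\int_\partial|{*d\varphi}|\le M ,
\end{equation}
summed over all components with their nodes removed. Near a node, $\varphi$ is $\pm m_{q,i}\log|z|$ plus a function in $W^{1,p}$. By Stokes' theorem, the numbers $2\pi m_{q,i}$, or $\pi m_{q,i}$ for type H, form a flow on the graph whose divergences have total absolute value at most $M$.

Orient the edges with $m_{q,i}\ne0$ so that $m_{q,i}>0$. By \eqref{rel}, $\rho_{v',i}/\rho_{v,i}\to0$ along an approximating sequence, so there is no oriented cycle. Given such an edge $q$, sum the divergences over the vertices that can be reached from its head. No oriented edge leaves this set, and $q$ enters it. Hence $\pi m_{q,i}\le M$.

{\it The lifts converge.}
For $c\in\R$ and $R>0$, let $\varphi_R$ be $\varphi-c$ truncated to $[-R,R]$. Integrate by parts, using \eqref{mass} and the bounds on the contact orders and on the number of nodes. This gives
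$$\int|d\varphi_R|^2=\int d\varphi_R\wedge*d\varphi\le CR .$$
Let $Q\subset\Sigma_v^\circ$ be a compact connected subsurface, and let $c$ be a median of $\varphi$ on $Q$. The Sobolev-Poincar\'e inequality gives $\|\varphi_R\|_{L^6(Q)}\le CR^{1/2}$. So $\{|\varphi-c|\ge R\}\cap Q$ has area at most $CR^{-3}$, and $\varphi-c$ is bounded in $L^2(Q)$.

The Laplacian and the Neumann data of $\varphi$ converge smoothly away from the nodes. Elliptic estimates then bound $d\varphi$ in $C^\infty_{\rm loc}(\Sigma_v^\circ)$, and with it $\nabla\ell_i/\ell_i=d\varphi+\ii\,{*d\varphi}$. Choose the lifts so that all $|\ell_i|=1$ at a fixed point of $\Sigma_v^\circ$. A subsequence then converges to a lift $u_v$.

Lemma~\ref{conv} shows that the limit satisfies (1) and (2) of Definition~\ref{logmap}. On a further subsequence the numbers in (C3) converge, and their limits satisfy (3). Smoothability is a closed condition, so (4) follows from Lemma~\ref{redundant}(a). This proves compactness.

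Suppose that a sequence has two limits. By the uniqueness of limits of stable maps, the two identifications of the domains differ, along a subsequence, by isomorphisms that converge to an isomorphism of the underlying stable maps. Since $G$ acts properly, this isomorphism matches the orbits of lifts. It matches the angles by (C3). So $\M$ is Hausdorff.
\end{proof}

\section{Construction of a family Kuranishi structure.}

\subsection{The local model and the main theorem.}

Let $f$ be a log map over $0$. Let $\mathsf C$ be the set consisting of the distinguished nodes $q$ and the pairs $(v,i)$ with $i\in I_v$. For $\kappa\in\R^{\mathsf C}$, read all missing entries as $0$. Let $\mathsf N\subset\R^{\mathsf C}$ be the subspace on which $\tau(\kappa)=\sum_i\kappa_{v,i}$ is independent of $v$. Define
$$\delta:\mathsf N\to\bigoplus_{\rm edges}\R^r,\quad \delta(\kappa)_q=\kappa_{v'}-\kappa_v-\kappa_qm_q,\qquad K=\ker\delta,\qquad\sigma=K\cap\R_{\ge0}^{\mathsf C}.$$
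Let $P_\sigma\subset\R_{\ge0}^{\mathsf C}$ be the closure of $\{e^{-\kappa}:\kappa\in K\}$. It carries the function $t(\varrho)=\prod_{i\in I_v}\varrho_{v,i}$, which is independent of $v$.

Let $P$ be the space of smoothable tuples on the graph of $f$ with $\rho_{v,i}=1$ for $i\notin I_v$. Here we omit the entries $|\mu_q|$ of the ordinary nodes, which are unconstrained.

\begin{lemma}[the toric base is a product]\label{toric}
There are homeomorphisms, both preserving $t$,
$$P\cong P_\sigma\times\R^{\operatorname{rank}\delta},\qquad P_\sigma\cong\R^{\dim\sigma-1}\times\R_{\ge0},$$
where $t$ is the last coordinate on the right.
\end{lemma}

\begin{proof}
After rescaling by elements of $G$ that tend to $1$, the approximating tuples may be taken normalized. The normalized positive solutions of \eqref{rel} are the tuples $(e^{-\kappa},e^{\delta\kappa})$, $\kappa\in\mathsf N$. The tuple of $f$ is a limit of these in which all entries of $\kappa$ tend to $+\infty$ and $\delta\kappa$ is bounded. So $K$ contains a vector with positive entries, and $\sigma$ spans $K$.

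Choose a complement $K'\subset\ker\tau$ of $K$ in $\mathsf N$. Since $\delta$ is injective on $K'$, the map $(\varrho,\kappa')\mapsto(e^{-\kappa'}\varrho,e^{\delta\kappa'})$ is a homeomorphism $P_\sigma\times K'\to P$.

We now use Birch's theorem, which holds for arbitrary real exponents [P-S: Proposition 2.3]. Let $\kappa_j\in K^*$, $j\in\mathsf C$, denote the coordinate functions. The theorem says that $\mathfrak m(\varrho)=\sum_j\varrho_j\kappa_j$ is a homeomorphism from $P_\sigma$ onto the cone $\sigma^\vee$ that they span. The points whose vanishing coordinates form the support of a face of $\sigma$ go onto the relative interior of the dual face.

If $\kappa\in\sigma$ and $\tau(\kappa)=0$, then all $\kappa_v$ vanish, and so all $\kappa_q$ vanish since $m_q\ne0$. Thus $\tau$ is in the interior of $\sigma^\vee$, and $t^{-1}(0)=\mathfrak m^{-1}(\partial\sigma^\vee)$. Let $K_0=K\cap\ker\tau$, and consider
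$$(\mathfrak m|_{K_0},t):P_\sigma\to K_0^*\times\R_{\ge0}.$$
Over $t=0$ it is bijective, because each line parallel to $\tau$ meets $\partial\sigma^\vee$ exactly once. Over $t>0$ it is minus the differential of $\sum_je^{-\kappa_j}$ on a translate of $K_0$. This function is strictly convex. It grows superlinearly, since every nonzero vector of $K_0$ has a negative entry. So its differential is bijective.

We thus have a continuous bijection between manifolds with boundary of equal dimension, which matches the boundaries. Invariance of domain, applied to the doubles, shows that it is a homeomorphism.
\end{proof}

For a log map over $t>0$ we put $P=P_\sigma=B$, with $\rho_v=(t,1,\dots,1)$ and $a_q=1$.

\begin{theorem}[family Kuranishi structure]\label{main}
Let $W$ be a semistable family with a Lagrangian family $\cL$, for instance the pair that Proposition~\ref{cut} attaches to an arbitrary Lagrangian submanifold and an arbitrary cut. For every type and every $\beta$, the compact space $\M$ has a family Kuranishi structure over $B$, of fiberwise virtual dimension
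$$d=\Mas(\beta)+(N-3)(2-2g-h)+2n+n',$$
where $\Mas$ is the Maslov index.

The Kuranishi neighborhood $V_f$ of $f$ is homeomorphic over $B$ to an open subset of
$$P_\sigma\times\R^{n_1}\times\R_{\ge0}^{n_2},$$
where $n_2$ is the number of ordinary boundary nodes of $f$. If $f$ lies over $0$, it corresponds to the origin. The vanishing coordinates of $P_\sigma$ record which distinguished nodes persist and which components remain in which $Y_i$. In particular, $V_f$ is locally the product of $B$ and a topological manifold with boundary.

The structures obtained from any two sets of choices embed in a third.
\end{theorem}

The proof takes Sec.~4.2 -- Sec.~4.4.

\subsection{Obstruction spaces and thickened moduli spaces.}

A \emph{thickening datum} $\alpha$ consists of the following (cf.\ [Pard: Sec.~9]).
\begin{itemize}
\item[$\cdot$] A stable surface of our type with $r_\alpha$ additional interior points; its group $\Gamma_\alpha$ of automorphisms, which may permute these points; and its universal deformation $\mathcal C_\alpha/\mathcal U_\alpha$. The base is so small that each such isomorphism between fibers comes from a unique element of $\Gamma_\alpha$.
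\item[$\cdot$] A compact codimension-two submanifold with boundary $D_\alpha\subset W$, and a submersion $d_\alpha$ from an open subset of $W$ to $\R^2$ with zero set $D_\alpha-\partial D_\alpha$.
\item[$\cdot$] A finite-dimensional representation $E_\alpha$ of $\Gamma_\alpha$, and an equivariant linear map $\lambda_\alpha$ from $E_\alpha$ to the smooth sections of $\Lambda^{0,1}_{\mathcal C_\alpha/\mathcal U_\alpha}\otimes T$ over $\mathcal C_\alpha\times W$ that vanish near the nodes and the boundary. The kernel of $\lambda_\alpha$ contains the regular representation.
\end{itemize}
Call $u$ \emph{$\alpha$-transverse} if $u^{-1}(D_\alpha)$ consists of exactly $r_\alpha$ smooth, unmarked, interior points, at which $u$ meets $D_\alpha-\partial D_\alpha$ transversally. This is an open condition.

For a finite nonempty set $S$ of data, let $V_S$ be the space of isomorphism classes of tuples $\bx=(f,(\phi_\alpha,\be_\alpha)_{\alpha\in S})$ of the following kind. The log map $f$ has the fixed type and class, and is $\alpha$-transverse for all $\alpha\in S$. The map $\phi_\alpha$ is an isomorphism from $\Sigma$ to a fiber of $\mathcal C_\alpha$. It gives additional points $\bp_\alpha$ on $\Sigma$, and $u(\bp_\alpha)$ must lie in the domain of $d_\alpha$. Finally $\be_\alpha\in E_\alpha$, and
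\begin{equation}\label{pert}
\db_Ju_v=\sum_{\alpha\in S}\lambda_\alpha(\be_\alpha)(\phi_\alpha,u).
\end{equation}
Convergence in $V_S$ means (C1)--(C3) together with convergence of the $\phi_\alpha$ and $\be_\alpha$. Since $\phi_\alpha$ rigidifies the domain, $V_S$ is Hausdorff and its points have no automorphisms.

The group $\Gamma_S=\prod\Gamma_\alpha$ acts on $V_S$. Define the equivariant Kuranishi map
$$\bs_S=\big(\be_\alpha,\,d_\alpha(u(\bp_\alpha))\big)_{\alpha\in S}:V_S\longrightarrow\bE_S:=\bigoplus_{\alpha\in S}\big(E_\alpha\oplus\R^{2r_\alpha}\big),$$
and put $V_\emptyset=\M$. Let $S\subset S'$. At a zero of $\bs_{S'-S}$, each new $\bp_\alpha$ is an ordering of $u^{-1}(D_\alpha)$; in particular $u$ is nonconstant on every unstable component. Transverse intersection points move continuously with $u$. Therefore forgetting the new data gives an open embedding
\begin{equation}\label{foot}
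\psi_{SS'}:\bs_{S'-S}^{-1}(0)/\Gamma_{S'-S}\hookrightarrow V_S .
\end{equation}

\theme{The equation on a neck.}
Write normalized lifts in the form \eqref{form}, and put $\eta=(\xi,y)$. Since $m_q\log z$ is holomorphic, \eqref{CR} turns \eqref{pert} on a small neck into
\begin{equation}\label{neckeq}
\db\eta+(u^*\sA)^{0,1}=0,\qquad u=(ce^\xi,y),\qquad
c_i=\begin{cases}\rho_{v,i}\,z^{m_{q,i}}&\text{if }m_{q,i}\ge0,\\ a_{q,i}\,\rho_{v',i}\,z'^{\,-m_{q,i}}&\text{if }m_{q,i}\le0.\end{cases}
\end{equation}
By the limit of \eqref{rel}, this formula for $c_i$ is correct on the whole neck, whether or not $\mu_q=0$.

Call $p$ \emph{admissible} for $\bx$ if Lemma~\ref{neck} holds at each node and $\gamma<|m_{q,i}|$ for all nonzero $m_{q,i}$. For such $p$, \eqref{mono} shows that $\|dc\|_{L^p(N_\mu(\epsilon))}\to0$ as $\epsilon\to0$, uniformly in $\mu$. Moreover $|\db\eta|\le C|\sA(u)|(|d\eta|+|dc|)$, and $\sA(u)$ is small on a small neck. So $\eta\in W^{1,p}$ by Lemma~\ref{neck}(b).

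Linearize \eqref{pert} in the lifts and in $\be=(\be_\alpha)$, keeping the domain, $\phi_\alpha$, $\rho_v$ and $a_q$ fixed. This gives an operator
$$D_\bx:W^{1,p}(\Sigma;u^*T,TL_\rho)\oplus\bigoplus_\alpha E_\alpha\longrightarrow L^p(\Sigma;\Lambda^{0,1}\otimes u^*T).$$
Near a node it is $\db$, plus a first-order term whose coefficient vanishes at the node, plus a zeroth-order term with coefficient in $L^p$. For admissible $p$, Lemma~\ref{neck}(a) supplies a local estimate and a local right inverse there. A partition of unity then shows that $D_\bx$ is Fredholm.

\begin{definition}[regular point]
The point $\bx$ is \emph{regular} if there are a smooth interior point $o_v$ on each component, and some $p>2$ with $du\in L^p$, such that $D_\bx$ is still onto when restricted to sections that vanish at all $o_v$.
\end{definition}

The same then holds for every smaller admissible $p$, since the range is dense and closed.

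\begin{lemma}[existence of obstruction spaces]\label{exist}
Every $f\in\M$ is the image of a regular zero of $\bs_{\{\alpha\}}$ for some $\alpha$.
\end{lemma}

\begin{proof}
On each nonconstant component choose three interior points at which $u$ is immersive, all with distinct images. Near each image choose a small codimension-two disc that meets the component transversally. By Sard's theorem, after a small translation and a generic choice of radius, the discs are transverse to all of $u$ and miss the images of the boundary and the special points, and their boundaries miss $u$.

Let $D_\alpha$ be the union of these discs, and take the stable surface $(\Sigma,u^{-1}(D_\alpha))$. Smooth sections supported away from the nodes and the boundary are dense in $L^p$. Finitely many of them span the cokernel of the restricted operator. Extend them to $\mathcal C_\alpha\times W$, add a nonzero summand that maps to $0$, and tensor with $\R[\Gamma_\alpha]$.
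\end{proof}

\subsection{Construction of family Kuranishi neighborhoods.}

Let $\bx_0\in V_S$ be regular, and fix the points $o_v$ and an admissible $p$ for which the definition holds. Use one $\alpha\in S$ to present the nearby domains by trunks and necks. Take the necks so small that they are mapped close to the centers of the adapted charts, and that they avoid all marked points, the $o_v$, and the supports of the perturbations.

Let $Z$ be the manifold of the remaining parameters of the domain. These are the complex structures of the trunks, the marked points, and the points $\bp_\alpha$, which locally determine the $\phi_\alpha$. Put
$$\cB=Z\times\C^{n_0}\times\R_{\ge0}^{n_2}\times(S^1)^{n_3}\times P .$$
The second and third factors are the $\mu_q$ of the ordinary interior and ordinary boundary nodes. The fourth consists of the angles of the distinguished interior nodes, at which we put $\mu_q=|\mu_q|\varsigma_q$ and $a_q=|a_q|\varsigma_q^{m_q}$. Thus $b\in\cB$ determines a domain $\Sigma_b$ and all $\rho_v$ and $a_q$.

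We fix the remaining freedom in the normalized lifts by the gauge condition
\begin{equation}\label{gauge}
|\ell_{v,i}(o_v)|\ \text{ is independent of }i\in I_v .
\end{equation}
Every log map near $\bx_0$ has exactly one such lift on each trunk. Let $b_0\in\cB$ be the parameter of $\bx_0$.

\begin{proposition}[gluing]\label{gluing}
A neighborhood of $\bx_0$ in $V_S$ consists of regular points, and is homeomorphic over $\cB$ to a neighborhood of $(b_0,0)$ in $\cB\times\R^l$. Moreover $\dim\cB+l=d+1+\dim\bE_S$.
\end{proposition}

\begin{proof}
{\it Step 1: configurations.}
A \emph{configuration} over $b$ consists of two kinds of maps. On the trunks there are maps to $(F_{\rho_v},L_{\rho_v})$ that satisfy \eqref{gauge}. On the necks there are continuous maps $\eta=(\xi,y):N_{\mu_q}\to\VV$, where on the boundary $\xi$ is real and $y$ is as in (L2). The two kinds are related on the collars by \eqref{form}.

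A configuration that is smooth off the nodes defines a log map. Indeed, Lemma~\ref{redundant}(b) allows us to merge the lifts across the necks with $\mu_q\ne0$. Conditions (2) and (3) hold by \eqref{form}, and (4) holds by Lemma~\ref{redundant}(a). Conversely, a point of $V_S$ near $\bx_0$ determines its parameter $b$ and its configuration.

{\it Step 2: approximate solutions.}
Let $\eta_0$ be the neck map of $\bx_0$. Let $\chi$ be a cutoff with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. On $|z|\ge|z'|$ put
$$\eta_b=\eta_0(q)+\chi\big(|z|/|\mu_q|^{1/2}\big)\big(\eta_0(z)-\eta_0(q)\big),$$
and symmetrically on the other half. Put $\eta_b=\eta_0$ if $\mu_q=0$. The boundary conditions hold because they are linear.

The map $\rho$ is a submersion on $\widetilde W$ and on the preimage of $\cL$. It is also a submersion on the locus \eqref{gauge}, because the stabilizer in $G$ of $\rho_v(b_0)$ acts transversally to that locus. So the maps given by $\eta_b$ on the collars extend over the trunks, smoothly in $(\rho_v,a_q)$, to a configuration over $b$ that equals that of $\bx_0$ at $b_0$.

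On the trunks choose affine connections on the $F_{\rho_v}$, depending on the point of the domain. Choose them trivial in the coordinates $\eta$ over the collars, and such that the boundary and gauge conditions are totally geodesic. These conditions are convex, so a partition of unity provides such connections. Use their exponential maps on the trunks, and addition in $\VV$ on the necks, to parametrize the nearby configurations by sections $\zeta$.

Let $X_b$ be the space of pairs $\bz=(\zeta,\be-\be_0)$, where $\be_0$ is the value at $\bx_0$, and $\zeta\in W^{1,p}$ satisfies the linearized boundary and gauge conditions. Trivialize $T$ by $d\eta+\sA$ on the necks, and extend this identification of nearby fibers over the trunks. Then \eqref{pert} becomes $\Phi_b(\bz)=0$, with $\Phi_b$ taking values in $L^p$. Let $D_b=d\Phi_b(0)$.

Let $u_b$ be the projection of the approximate solution to $W$. By \eqref{morrey} and Sec.~4.2,
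\begin{equation}\label{small}
\sup_{N_\mu(\epsilon)}|\sA(u_b)|+\|dc\|_{L^p(N_\mu(\epsilon))}+\|d\eta_b\|_{L^p(N_\mu(\epsilon))}\longrightarrow0\quad\text{as }(\epsilon,b)\to(0,b_0).
\end{equation}
For fixed $\epsilon$, all the data converge smoothly outside the $N_\mu(\epsilon)$ as $b\to b_0$. Hence $\|\Phi_b(0)\|_p\to0$.

By \eqref{neckeq}, $\Phi_b(\bz)$ has the form $\mathsf a(\bz)d\zeta+\mathsf f(\bz)$. The first two derivatives of $\mathsf a$ in $\bz$ are bounded. Those of $\mathsf f$ are dominated by $C(1+|dc|+|d\eta_b|)$, which is bounded in $L^p$. So for small $\|\bz\|_\infty$,
\begin{equation}\label{quad}
\|\Phi_b(\bz)-\Phi_b(0)-D_b\bz\|_p\le C\|\bz\|_\infty\|\bz\|_{1,p},\qquad
\|d\Phi_b(\bz)-D_b\|\le C\|\bz\|_{1,p}.
\end{equation}

{\it Step 3: the linear problem.}
The operator $D_{b_0}$ is onto, and its kernel has finite dimension $l$. Choose a linear map $\ev:X_b\to\R^l$ that is an isomorphism on this kernel, built from $\be$ and the values of $\zeta$ at finitely many fixed points away from the nodes. We claim that $(D_b,\ev)$ is invertible for $b$ near $b_0$, with uniformly bounded inverse.

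Given $(\alpha,\bk)\in L^p\oplus\R^l$, cut each neck along $|z|=|z'|$ and extend $\alpha$ by zero to $\Sigma_{b_0}$. Solve the problem for $(D_{b_0},\ev)$. On the two branches at $q$, write the resulting section as $\zeta(q)+\zeta_1(z)$ and $\zeta(q)+\zeta_2(z')$. For type E, let $\zeta_2$ be the reflection of $\zeta_1$. Put $\chi_\mu=1-\chi(|\cdot|/|\mu|^{1/4})$. On a neck with $\mu\ne0$, use the section
$$\zeta(q)+\chi_\mu(z')\,\zeta_1(z)+\chi_\mu(z)\,\zeta_2(z').$$
It satisfies the boundary conditions. On the support of $d\chi_\mu(z')$ we have $|\zeta_1|\le C|\mu|^{3\gamma/4}\|d\zeta_1\|_p$, while $\|d\chi_\mu\|_p\le C|\mu|^{-\gamma/4}$. So the cutoff terms are of order $|\mu|^{\gamma/2}$, and by \eqref{mono} the construction is uniformly bounded.

By \eqref{small}, on the region $|z|,|z'|\le2|\mu|^{1/4}$ both $D_b$ and $D_{b_0}$ differ from $\db$ by operators of norm $o(1)$. Outside these regions $D_b-D_{b_0}$ has norm $o(1)$. We have thus built a right inverse up to an error $o(1)$, and a Neumann series corrects it.

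For injectivity, Lemma~\ref{neck}(a) and the usual estimates on the trunks give
$$\|\bz\|_{1,p}\le C(\|D_b\bz\|_p+\|\bz\|_\infty).$$
Suppose that the kernel of $(D_b,\ev)$ contains vectors with $\|\bz\|_\infty=1$ along a sequence $b\to b_0$. By \eqref{morrey} a subsequence converges uniformly to a nonzero element of the kernel of $(D_{b_0},\ev)$. This is impossible, and the claim follows.

{\it Step 4: the nonlinear problem.}
Apply the contraction principle, using \eqref{quad} and Step 3. For $(b,\bk)$ near $(b_0,0)$, the system
$$\Phi_b(\bz)=0,\qquad\ev\bz=\bk$$
has a unique solution $\bz(b,\bk)$ in a $W^{1,p}$-ball of fixed radius. It is smooth off the nodes by elliptic regularity.

Uniqueness holds also among continuous solutions, smooth off the nodes, with $\|\bz\|_\infty$ small. Such a solution lies in $W^{1,p}$ by Lemma~\ref{neck}(b). Absorbing the quadratic term in \eqref{quad} then gives
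\begin{equation}\label{apriori}
\|\bz\|_{1,p}\le C\big(\|\Phi_b(0)\|_p+|\ev\bz|\big).
\end{equation}

{\it Step 5: the chart.}
Let $(b_k,\bk_k)\to(b,\bk)$. The solutions are bounded in $W^{1,p}$. By \eqref{morrey}, a subsequence converges uniformly, and then smoothly away from the nodes. The limit is a small solution over $(b,\bk)$, so it is $\bz(b,\bk)$. With Step 1, we obtain a continuous injection from a neighborhood of $(b_0,0)$ to $V_S$. It is an embedding on compact sets, since $V_S$ is Hausdorff.

Now let $\bx_k\to\bx_0$. By Lemmas~\ref{conv} and \ref{redundant}(a), $\bx_k$ is given by a configuration over some $b_k\to b_0$, with $\|\bz_k\|_\infty\to0$. By \eqref{apriori}, $\bx_k$ lies in the image for large $k$. So the image is a neighborhood of $\bx_0$.

{\it Step 6: regularity and dimension.}
The construction of Step 3 also gives a uniformly bounded right inverse of $D_b$ on the sections that vanish at all $o_v$. By \eqref{quad}, the same holds for $d\Phi_b(\bz)$ at small solutions. Up to bundle isomorphisms of class $W^{1,p}$, this is the restricted operator $D_\bx$ of the corresponding point. Every component of $\Sigma_b$ contains some $o_v$, so that point is regular.

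Choose $b$ with all $\mu_q\ne0$ and $t>0$. Then $D_b$ comes from an ordinary Cauchy-Riemann operator along a smooth map to $(W_t,L_t)$. Let $e=\sum_v(|I_v|-1)$ be the number of gauge conditions. By Riemann-Roch,
$$l=\Mas(\beta)+N(2-2g-h)+\sum_\alpha\dim E_\alpha-e.$$
The dimension of $P$ is $e+1$ plus the number of distinguished nodes. Hence
$$\dim\cB=-3(2-2g-h)+2n+n'+2\sum_\alpha r_\alpha+e+1 .$$
Adding the two formulas finishes the proof.
\end{proof}

\subsection{Construction of a family Kuranishi structure.}

\begin{lemma}[change of obstruction space]\label{subm}
Let $\emptyset\ne S\subset S'$. Let $\bx\in V_{S'}$ be a zero of $\bs_{S'-S}$ whose image in $V_S$ is regular. Then $\bx$ is regular. Near $\bx$ there is a homeomorphism $V_{S'}\cong V_S\times\bE_{S'-S}$, over the parameter space $\cB$ of the image point, under which $\bs_{S'-S}$ is the second projection.
\end{lemma}

\begin{proof}
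The new $\be_\alpha$ vanish at $\bx$, so $D_\bx$ extends the operator of the image point. This gives regularity.

Repeat Steps 4 and 5 above, with the new points $\bp$ and the new vectors $\be'$ as further parameters. This gives coordinates $(b,\bk,\bp,\be')$ on $V_{S'}$. Changing $\bp_1$ to $\bp_2$ changes $\Phi_b$, and hence the solution in the sup norm, by at most $C|\be'||\bp_1-\bp_2|$. Near the new points, all solutions are $C^1$-close to the map of $\bx$, which is transverse to the $D_\alpha$.

So $\bp\mapsto(d_\alpha(u(\bp_\alpha)))_{\alpha\in S'-S}$ differs from a fixed linear isomorphism by a map with small Lipschitz constant. It depends continuously on the other coordinates. It can therefore replace $\bp$ as a coordinate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{compact}, Lemma~\ref{exist} and the openness of regularity, $\M$ is covered by finitely many compact sets $K_\alpha$, each contained in the image of the regular zeros of $\bs_{\{\alpha\}}$. Let $S(f)=\{\alpha:f\in K_\alpha\}$. Then $S(f')\subset S(f)$ for $f'$ near $f$.

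Choose a zero $\bx_f\in V_{S(f)}$ over $f$. It is regular by Lemma~\ref{subm}. Its stabilizer $\Gamma_f\subset\Gamma_{S(f)}$ is the automorphism group of $f$. Let $V_f$ be a small $\Gamma_f$-invariant neighborhood of $\bx_f$, disjoint from its other translates. The action on $V_f$ is effective, because each $\be_\alpha$ can be varied in $\ker\lambda_\alpha$. By \eqref{foot},
$$(V_f,\ \Gamma_f,\ V_f\times\bE_{S(f)};\ \bs_{S(f)},\ \psi_{\emptyset S(f)})$$
is a Kuranishi neighborhood of $f$. Its form and its virtual dimension are given by Proposition~\ref{gluing} and Lemma~\ref{toric}.

Let $f'$ be the image of a zero $\bx'\in V_f$. Since $S(f')\ne\emptyset$, the group in \eqref{foot} acts freely, so the forgetful map from $\bs^{-1}_{S(f)-S(f')}(0)$ to $V_{S(f')}$ is a local homeomorphism. Move $\bx_{f'}$ to the image of $\bx'$ by an element of $\Gamma_{S(f')}$, and compose with the local inverse through $\bx'$. Together with the inclusion $\bE_{S(f')}\subset\bE_{S(f)}$, this is the transition datum. It is an equivariant embedding over $B$, compatible with the Kuranishi maps, and locally flat by Lemma~\ref{subm}.

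Composites of such embeddings have the same form. Two embeddings of this form into $V_f$ differ, as germs, by an element of $\Gamma_{S(f)}$. That element carries a point of $V_f$ into $V_f$, so it lies in $\Gamma_f$. This is the orbifold cocycle condition.

Finally, the structures given by two collections $\{(\alpha,K_\alpha)\}$ embed in the same way in the structure given by their union.
\end{proof}

\section{Degeneration and gluing.}

\subsection{Constancy of the virtual class.}

Let $\partial\M$ and $\partial V_S$ be the closed loci of maps with an ordinary boundary node. Double all the spaces along these loci. By \eqref{foot}, Lemma~\ref{exist}, Proposition~\ref{gluing} and Lemma~\ref{subm}, the doubles of the $V_S$ form an implicit atlas in the sense of [Pard: Sec.~3.1], where no point of $V_\emptyset$ is declared regular. By Lemma~\ref{toric}, it restricts to an atlas without boundary over each $t\in B$, including $t=0$. Over a subinterval it restricts to an atlas whose boundary lies over the two endpoints.

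Suppose that $L_t$ is spin, and fix a spin structure. On the regular locus with $t>0$ and smooth domain, the usual orientation of determinant lines [Liu] orients the $V_S$ relative to $\bE_S$, compatibly with the group actions and with \eqref{foot}. In the interior of each chart, the complement of this locus is a union of coordinate subspaces of codimension two. So the orientations extend uniquely, and remain compatible. Give the second half of each double the opposite orientation.

By [Pard: Sec.~5], a compact space with an oriented implicit atlas has a virtual class in the dual of its rational \v Cech cohomology. This class is additive under disjoint unions, and the dual of the connecting homomorphism sends it to the virtual class of the boundary. For $\upsilon\in\check H^d(\M_t,\partial\M_t;\mathbb Q)$, define $\int_{\M_t}\upsilon$ by extending $\upsilon$ by zero to the double and evaluating on the virtual class.

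\begin{theorem}[degeneration]\label{degen}
Suppose that $L_t$ is spin. For every $\upsilon\in\check H^d(\M,\partial\M;\mathbb Q)$, the number $\int_{\M_t}\upsilon$ is independent of $t\in[0,t_0]$.
\end{theorem}

\begin{proof}
Apply the boundary formula to the double of $\M|_{[0,t]}$. The extension of $\upsilon$ by zero is defined on this whole space. So its restriction to the boundary is killed by the connecting homomorphism, and $\int_{\M_t}\upsilon-\int_{\M_0}\upsilon=0$.
\end{proof}

For a cut, the evaluation maps take values in $(\widehat W,\cL)\cong B\times(X,L)$. Hence, when $\partial\M=\emptyset$, Theorem~\ref{degen} is the degeneration axiom of [L-Y: Sec.~7.2], with no condition on $L\cap H$. When $\partial\M\ne\emptyset$, numerical invariants require further data on $L$, which we do not discuss.

\subsection{The gluing relation under a symplectic cut.}

Let $(W,\cL)$ be as in Proposition~\ref{cut}. Let $L_i\subset Y_i$ be the closure of the part of $L$ in $Y_i-D$.

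A \emph{relative map} to $Y_i$ is a stable map from a possibly disconnected surface to $(Y_i,L_i)$ that meets $D$ only at certain marked points, its \emph{roots}. At a root, the normal coordinate is $z^m$ times a continuous nonzero section, for some order $m>0$. An interior root has integral order, and evaluates to a point of $D$. At a boundary root, the map approaches $D$ along an arc of length $\pi m$ in a circle orbit, with both ends on $\Lambda$. It evaluates to the space of such arcs,
$$\Lambda_m=\{p\in\Lambda:e^{\ii\pi m}p\in\Lambda\}.$$
This is $\Lambda$ if $m$ is an even integer, and is finite otherwise.

A log map over $0$ has \emph{depth zero} if no component is mapped into $D$. Its \emph{splitting type} $\mathfrak t$ records the combinatorial types of its two halves, and an ordering of its distinguished nodes together with their orders $m$. Let $\mathcal M(\mathfrak t)$ be the space of such maps, and let $\mathcal M_i(\mathfrak t)$ be the corresponding space of relative maps to $Y_i$. Put
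$$D_{\mathfrak t}=\prod_{\text{interior roots}}D\ \times\prod_{\text{boundary roots}}\Lambda_m,\qquad m(\mathfrak t)=\prod_{\text{interior roots}}m .$$
The angles can change the class $\beta$, so in $\mathcal M(\mathfrak t)$ we allow all classes. The part that lies over a given $\M_0$ is open and closed.

\begin{theorem}[gluing relation]\label{glue}\hfill
\begin{itemize}
\item[\rm(1)] In the central fiber of every Kuranishi neighborhood, the maps of depth zero form an open dense set. Its complement is a finite union of strata of positive codimension.
\item[\rm(2)] Forgetting the angles gives a covering of orbispaces, of degree $m(\mathfrak t)$,
$$\mathcal M(\mathfrak t)\longrightarrow\mathcal M_1(\mathfrak t)\times_{D_{\mathfrak t}}\mathcal M_2(\mathfrak t).$$
Likewise, the maps of splitting type $\mathfrak t$ in the thickened spaces form an $m(\mathfrak t)$-fold cover of the space of pairs of relative solutions of \eqref{pert}, with common $(\phi_\alpha,\be_\alpha)$, whose evaluations in $D_{\mathfrak t}$ agree.
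\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $\kappa\in\sigma$ with $\tau(\kappa)=1$. It is determined by the positions $\kappa_{v,1}\in[0,1]$, since $m_{q,1}\kappa_q=\kappa_{v',1}-\kappa_{v,1}$. If every position is $0$ or $1$, then $\kappa$ spans an extremal ray of $\sigma$. Otherwise, move all vertices at one interior position slightly, in either direction. The result stays in $\sigma$, so $\kappa$ is not extremal.

By Theorem~\ref{main}, the maps of depth zero are therefore those over the strata of $P_\sigma$ given by the extremal rays. These strata correspond to the open facets of $\sigma^\vee$. They are dense in $\partial\sigma^\vee$, and the other faces have smaller dimension.

(2) The normalized lift of a component in $Y_2$ is $\ell=(s_1,s_1^{-1})$, with $\rho=(1,0)$. That of a component in $Y_1$ is $\ell=(s_2^{-1},s_2)$, with $\rho=(0,1)$. So conditions (1) and (2) of Definition~\ref{logmap} say that the two halves are relative maps, joined at roots of equal order $m$. At such a node $m_q=\pm(m,-m)$.

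Condition (4) is automatic, because \eqref{rel} reduces to $|\mu_q|^m=|a_{q,1}|\,t$, which can be solved at each node separately. At a boundary root, condition (3) says that the two arcs in $\Lambda_m$ coincide. At an interior root, it says that $\varsigma_q^m=a_{q,1}/|a_{q,1}|$. This equation has exactly $m$ solutions, and they vary continuously by Lemma~\ref{conv}. The argument applies unchanged to solutions of \eqref{pert}.
\end{proof}

When $L\cap H=\emptyset$ there are no boundary roots, and $m(\mathfrak t)$ is the multiplicity in [L-Y: Theorem 7.1.14]. The angles separate the $m(\mathfrak t)$ sheets of their local model over $t>0$.

The gluing axiom of [L-Y: Sec.~7.2], stated there for $L\cap H=\emptyset$, expresses an invariant through the restrictions of its boundary insertions to $H^*(L_1)$ and $H^*(L_2)$. No formula of this shape holds for a Lagrangian that crosses the cut.

\begin{example}[the numerical gluing axiom does not extend]\label{counter}
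Let $X=S^2$, and let $H$ be the equator. Let $L$ be a circle that crosses $H$ transversally at two points. Let $\beta$ be the class of one of the two discs bounded by $L$, and take discs with one boundary marked point.

For $t>0$, evaluation is a homeomorphism $\M_t\to L$, and $\partial\M_t=\emptyset$. The invariant with insertion a generator $\upsilon\in H^1(L)$ is thus $\pm1$. But $L_1$ and $L_2$ come from arcs of $L$, on which $\upsilon$ restricts to zero. Any formula that is linear in these restrictions gives $0$.

Here the chosen disc meets $H$ in an arc of some length $\theta$, and it breaks into two wedges with contact order $\theta/\pi$, which may be irrational. The central fiber $\M_0$ is a circle. It consists of two open arcs of depth zero, one for each side on which the marked point can lie, and of two points at which the marked point lies on a component in $D$. Neither arc is a cycle, and the invariant is carried by their union.
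\end{example}

\end{document}
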